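\documentclass[11pt,a4paper]{article}
\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lk}{\mathrm{Lk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Rigidity of arc complexes from a single polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Disarlo's rigidity theorems for the arc complex of a surface with marked points on its boundary and in its interior. We cut the surface open into one polygon, recover the polygon from a link in the complex, and recover the pairing of its sides by exchanging one arc at a time. The same argument covers every surface whose arc complex has dimension at least two.
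\end{abstract}

\section{Introduction}
The \emph{arc complex} $A(S)$ of a surface $S$ with marked points records which essential arcs between marked points can be drawn without crossings. It goes back to Harer's work on the homology of mapping class groups \cite{Har}, and it underlies the cluster algebras of Fomin--Shapiro--Thurston \cite{FST}. We consider it for \emph{ciliated} surfaces: these are orientable, have non-empty boundary with marked points on every component, and may also have punctures.

Disarlo \cite{Dis} proved two rigidity theorems in this setting, and the purpose of this paper is to give a simpler proof of both. The first says that the complex determines the surface.

\begin{theorem}\label{thm1}
Two ciliated surfaces with isomorphic non-empty arc complexes are homeomorphic.
\end{theorem}

The hypothesis ``non-empty'' is implicit in \cite{Dis} and cannot be dropped. It excludes only the unpunctured monogon, bigon and triangle, which have no arcs. The second theorem describes the isomorphisms themselves.

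\begin{theorem}\label{thm2}
Every isomorphism between non-empty arc complexes of ciliated surfaces is induced by a homeomorphism. In particular, the natural homomorphism $\Mod(S)\to\Aut A(S)$ is surjective for every ciliated surface $S$. It is an isomorphism if $\dim A(S)\geq 2$.
\end{theorem}

The consequences for cluster algebras drawn in \cite{Dis} rest on these two statements. So does the work of Aramayona--Koberda--Parlier \cite{AKP} on maps between flip graphs. For punctured surfaces without boundary, the automorphisms of $A(S)$ were determined earlier by Irmak--McCarthy \cite{IM}. Finite rigid subcomplexes were later found by Shinkle \cite{Shi} and, by way of the flip graph, by Sadanand--Shinkle \cite{SS}.

The proofs in \cite{Dis} and \cite{IM} assemble the homeomorphism from triangles, so they must show that triangles go to triangles and that adjacent triangles fit together. In \cite{Dis} this takes separate invariance lemmas for five kinds of arcs, factorisation lemmas for joins, the infinite diameter of certain arc complexes, a triangulation built in four steps, and an analysis of five kinds of quadrilaterals.

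We use instead a \emph{cut system}, a family $C$ of arcs which cuts $S$ into a single polygon $P$. There are three observations.
\begin{enumerate}
\item Cut systems can be recognised in $A(S)$.
\item The link of $C$ is the complex of diagonals of $P$, and it determines $P$.
\item Replacing $c\in C$ by a diagonal $d$ gives a cut system exactly when $d$ separates the two sides of $P$ coming from $c$. This determines which sides are paired.
\end{enumerate}
Since $S$ is orientable, paired sides can be glued in only one way, and the surface is recovered. There is no need to identify the topological type of any arc, to count punctures or boundary components, or to compare orientations of different faces.

Several ingredients are borrowed. Polygonalisations, and the removal of arcs from them, are studied by Bell--Disarlo--Tang \cite{BDT}, who deduce their rigidity results from those for arc complexes and flip graphs. Finite links and links consisting of one vertex are considered in \cite{Dis} and by Disarlo--Randecker--Tang \cite{DRT}. The second observation is the known description of the symmetries of the associahedron, and our proof follows Ceballos--Santos--Ziegler \cite[Lemma 2.2]{CSZ}. The exchange rule in the third is a form of the exchange rule for spanning trees. Passing from one triangulation to all arcs by flips is an argument of Ivanov \cite{Iva}, also used in \cite{IM,Dis}. What we believe to be new is the reduction of rigidity to one polygon, with the gluing read off from exchanges.

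Section \ref{sec2} fixes notation, states the classical facts that we assume and lists the smallest examples. Section \ref{sec3} contains the invariance lemmas and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec4}.

\section{Combinatorics of arc complexes}\label{sec2}

\subsection{Topological set-up}
A \emph{ciliated surface} is a compact connected orientable surface $S$, of genus $g$ and with $b\geq1$ boundary components, together with a finite set of \emph{marked points} that meets every boundary component. We write $p$ for the number of marked points on $\partial S$ and $s$ for the number in the interior. The latter are called \emph{punctures}. A \emph{polygon} is a ciliated disk without punctures. Homeomorphisms must restrict to bijections between the marked points, and they may reverse orientation. Isotopies fix the marked points.

An \emph{arc} is a path between two marked points, possibly equal, whose interior is embedded and avoids $\partial S$ and the marked points. It is required to be essential: it cuts off neither an unpunctured monogon nor, together with a boundary segment, an unpunctured bigon. Arcs are unoriented and are considered up to isotopy. The arcs of a polygon are its \emph{diagonals}, and each is determined by its endpoints.

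\subsection{The arc complex $A(S)$}
\begin{definition}
The vertices of $A(S)$ are the arcs of $S$. A set of arcs, possibly empty, is a simplex if its members can be drawn with pairwise disjoint interiors. Two distinct arcs \emph{cross} if they do not span an edge. The \emph{link} $\Lk(\sigma)$ of a simplex $\sigma$ consists of the simplices $\tau$ with $\tau\cap\sigma=\varnothing$ for which $\tau\cup\sigma$ is a simplex.
\end{definition}

Cutting $S$ along a simplex $\sigma$ produces finitely many ciliated surfaces, the \emph{pieces} of $\sigma$. Their marked points are the preimages of those of $S$. Each arc of $\sigma$ gives rise to two boundary segments of the pieces, called its \emph{copies}.

We assume the following classical facts. The first two come from the bigon criterion for arcs (see \cite[\S1.2.7 and \S2.3]{FM} and compare \cite[Lemma 2.4]{DRT}). For the last two, see \cite{Hat} or \cite[\S\S2--3]{FST}.

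\begin{proposition}\label{facts}
Let $S$ be a ciliated surface.
\begin{enumerate}
\item Any two drawings of a simplex by arcs with disjoint interiors are related by an isotopy of $S$.
\item The vertices of $\Lk(\sigma)$ correspond bijectively to the arcs of the pieces of $\sigma$, and this correspondence preserves disjointness in both directions.
\item Every simplex lies in a maximal one, called a \emph{triangulation}. The pieces of a triangulation are triangles, and all triangulations have the same number of arcs.
\item A simplex of codimension one lies in at most two triangulations; passing from one to the other is called a \emph{flip}. Any two triangulations are joined by a finite sequence of flips.
\end{enumerate}
\end{proposition}

\subsubsection{Low dimensional examples}
Put
\[ n(S)=2(2g+b+s-1)+p .\]
This will be the number of sides of the polygon obtained by cutting $S$ open. Our argument applies when $n(S)\geq5$, so we list the other surfaces now.

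\begin{lemma}\label{small}
If $n(S)\leq4$, then $\dim A(S)\leq 1$ and every automorphism of $A(S)$ is induced by a homeomorphism. Two such surfaces with isomorphic non-empty arc complexes are homeomorphic.
\end{lemma}

\begin{proof}
Since $p\geq b\geq1$, either $S$ is a polygon with $p\leq4$, or $2g+b+s=2$ and $p\leq2$. Polygons with $p\leq3$ have no arcs. Four surfaces remain.
\begin{itemize}
\item The once-punctured monogon has a single arc.
\item The square has two arcs, which cross. A quarter turn exchanges them.
\item The once-punctured bigon has two arcs $r_1,r_2$ ending at the puncture and two loops $l_1,l_2$, with $l_i$ enclosing $r_i$. Its complex is the path $l_1,r_1,r_2,l_2$, which is reversed by a half turn.
\item The annulus with one marked point on each boundary component has arcs $a_k$, $k\in\mathbb Z$, indexed by winding. Its complex is the line in which $a_k$ is adjacent to $a_{k+1}$. A Dehn twist and a reflection induce $k\mapsto k+1$ and $k\mapsto-k$, and these generate all automorphisms.
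\end{itemize}
The four complexes are pairwise non-isomorphic.
\end{proof}

The list also shows that $n(S)\geq3$ whenever $A(S)$ is non-empty.

\subsubsection{The mapping class group action}
The \emph{mapping class group} $\Mod(S)$ is the group of homeomorphisms of $S$ modulo isotopy, with the conventions above. Thus its elements may permute marked points and reverse orientation. Homeomorphisms preserve arcs and disjointness, which defines the homomorphism $\Mod(S)\to\Aut A(S)$ of Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm1}}\label{sec3}
In Subsection \ref{links} we use links to recognise the simplices that cut $S$ into polygons. In Subsection \ref{invariance} we prove the three observations of the introduction and deduce the theorem.

\subsection{Links of simplices}\label{links}
\begin{definition}
A simplex is a \emph{polygonalisation} if all its pieces are polygons. A \emph{cut system} is a polygonalisation with only one piece.
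\end{definition}

When $S$ is itself a polygon, its cut system is the empty simplex.

\begin{lemma}\label{recognise}
A simplex $\sigma$ is a polygonalisation if and only if
\begin{enumerate}
\item[(a)] $\Lk(\sigma)$ is finite, and
\item[(b)] no simplex $\tau\supseteq\sigma$ has a link consisting of exactly one vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ is a polygonalisation, then so is every simplex $\tau\supseteq\sigma$, and the vertices of $\Lk(\tau)$ are the diagonals of its pieces. The number of diagonals of a polygon is finite and is never $1$. This gives (a) and (b).

Now let $X$ be a piece of $\sigma$ which is not a polygon. Suppose that $X$ has a puncture, and join it to a marked point of $\partial X$ by an arc $r$. Either $X$ is a once-punctured monogon, or the loop running closely around $r$ is an arc of $X$ which cuts off such a monogon. In the second case add this loop to $\sigma$. Then triangulate all pieces other than the monogon. The resulting simplex has link $\{r\}$, so (b) fails.

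Suppose instead that $X$ has no puncture. Then $X$ is not a disk, so it contains an arc $a$ and a simple closed curve $\gamma$ which meet transversely in one point. In particular, $[\gamma]$ has infinite order in $H_1(X)$, a group which embeds in the homology of $X$ relative to its marked points. With suitable orientations, the $k$-th power of the Dehn twist about $\gamma$ takes $a$ to an arc with relative class $[a]+k[\gamma]$. Hence $X$ has infinitely many arcs, and (a) fails.
\end{proof}

\begin{lemma}\label{minimal}
Cut systems exist, and they are exactly the polygonalisations with the least number of arcs. The piece of a cut system has $n(S)$ sides.
\end{lemma}

\begin{proof}
If a polygonalisation has more than one piece then, $S$ being connected, one of its arcs has its copies in different pieces. Deleting this arc merges two polygons into one. Starting from a triangulation, we reach a cut system in this way.

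A polygonalisation $\sigma$ with $k$ pieces gives a cell decomposition of $S$ with $p+s$ vertices, $p+|\sigma|$ edges and $k$ faces. Since $\chi(S)=2-2g-b$, we get
\[ |\sigma|=k+2g+b+s-2 .\]
So $|\sigma|$ is least exactly when $k=1$. In that case the piece has $2|\sigma|+p=n(S)$ sides.
\end{proof}

\subsection{The invariance lemmas}\label{invariance}
From now on $\phi\colon A(S)\to A(S')$ is an isomorphism between non-empty arc complexes of ciliated surfaces.

\subsubsection{Simplicial invariance of cut systems}
\begin{corollary}[Cut systems]\label{cuts}
A simplex $C$ is a cut system if and only if $\phi(C)$ is one. Moreover, $n(S)=n(S')$.
\end{corollary}

\begin{proof}
Lemmas \ref{recognise} and \ref{minimal} describe cut systems in terms of the complex alone. The link of a cut system has $n(n-3)/2$ vertices, where $n=n(S)$, and this number determines $n\geq3$.
\end{proof}

Fix a cut system $C$ of $S$ and put $n=n(S)$. Let $P$ and $P'$ be the $n$-gons obtained by cutting $S$ along $C$ and $S'$ along $\phi(C)$. By Proposition \ref{facts}(2), $\phi$ restricts to an isomorphism
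\[ A(P)=\Lk(C)\longrightarrow\Lk(\phi(C))=A(P') .\]

We identify $P$ with a regular Euclidean $n$-gon of side $1$, in such a way that the two copies of each arc of $C$ are glued by an isometry. To do so, parametrise the arcs of $C$ and the boundary segments of $S$ by $[0,1]$. Pulling back these parametrisations identifies $\partial P$ with the boundary of the regular polygon, and the identification extends over the disk. We treat $P'$ in the same way.

\subsubsection{Simplicial invariance of the polygon}
For a vertex $v$ of $P$ or $P'$, the \emph{ear} $e_v$ is the diagonal joining the two neighbours of $v$. When $n\geq5$, different vertices have different ears.

\begin{lemma}[The polygon]\label{polygon}
If $n\geq5$, there is an isometry $f\colon P\to P'$ such that $f(d)=\phi(d)$ for every diagonal $d$ of $P$.
\end{lemma}

\begin{proof}
A diagonal with $k$ vertices strictly on one side, $1\leq k\leq n-3$, crosses exactly $k(n-2-k)$ diagonals. This number is least precisely for $k=1$ and $k=n-3$, that is, for ears. Hence the rule $\phi(e_v)=e_{f(v)}$ defines a bijection $f$ from the vertices of $P$ to those of $P'$.

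A diagonal crosses $e_v$ if and only if it ends at $v$. In particular, $e_v$ and $e_w$ cross if and only if $v$ and $w$ are neighbours. So $f$ preserves neighbours and extends to an isometry. For the same reason $d$ ends at $v$ if and only if $\phi(d)$ ends at $f(v)$, and therefore $\phi(d)=f(d)$.
\end{proof}

\subsubsection{Simplicial invariance of the side pairing and Theorem \ref{thm1}}
\begin{lemma}[Exchange]\label{exchange}
Let $c\in C$ and let $d$ be a diagonal of $P$. Then $(C\setminus\{c\})\cup\{d\}$ is a cut system if and only if $d$ separates the two copies of $c$ in $P$.
\end{lemma}

\begin{proof}
The diagonal $d$ cuts $P$ into two polygons. The pieces of $(C\setminus\{c\})\cup\{d\}$ are obtained from these by gluing the copies of $c$ back together. If the copies lie in different polygons, the result is one polygon. Otherwise there are still two pieces.
\end{proof}

\begin{lemma}[Side pairing]\label{pairing}
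Let $n\geq5$ and let $f$ be as in Lemma \ref{polygon}. For every $c\in C$, the isometry $f$ takes the two copies of $c$ to the two copies of $\phi(c)$.
\end{lemma}

\begin{proof}
Let $x$ be a side of $P$, and number the vertices $v_0,\dots,v_{n-1}$ cyclically so that $x=v_0v_1$. As $n\geq5$, both $d_0=v_0v_3$ and $d_1=v_1v_3$ are diagonals. They bound a triangle with $x$, and every side other than $x$ is cut off from this triangle by exactly one of them. Consequently two sides different from $x$ are separated by both diagonals or by neither, whereas $x$ is separated from any other side by exactly one. By Lemma \ref{exchange},
\begin{quote}
$x$ is a copy of $c$ if and only if exactly one of $(C\setminus\{c\})\cup\{d_0\}$ and $(C\setminus\{c\})\cup\{d_1\}$ is a cut system.
\end{quote}
The same criterion holds in $S'$ for the cut system $\phi(C)$, the arc $\phi(c)$, the side $f(x)$ and the diagonals $f(d_i)=\phi(d_i)$. By Corollary \ref{cuts}, $x$ is a copy of $c$ if and only if $f(x)$ is a copy of $\phi(c)$.
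\end{proof}

\begin{proposition}\label{glue}
If $n\geq5$, there is a homeomorphism $\Psi\colon S\to S'$ which agrees with $\phi$ on every arc of $C$ and of $\Lk(C)$.
\end{proposition}

\begin{proof}
The surface $S$ is the quotient of $P$ obtained by gluing the two copies of each $c\in C$, and its marked points are the images of the vertices. Direct all sides of $P$ coherently around $\partial P$. Since $S$ is orientable, each gluing map is the unique isometry between the two copies which reverses their directions. This description is the same for both orientations of $\partial P$, and it applies equally to $S'$ and $P'$.

By Lemma \ref{pairing}, $f$ therefore conjugates the gluing map of $c$ to that of $\phi(c)$. So $f$ and $f^{-1}$ descend to mutually inverse homeomorphisms between $S$ and $S'$ which preserve marked points. The homeomorphism $\Psi$ induced by $f$ agrees with $\phi$ on $C$ by Lemma \ref{pairing}, and on $\Lk(C)$ by Lemma \ref{polygon}.
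\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Corollary \ref{cuts} we have $n(S)=n(S')$. Apply Lemma \ref{small} if this number is at most $4$, and Proposition \ref{glue} otherwise.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}
It remains to see that $\Psi$ induces $\phi$ on all arcs, and that it is unique up to isotopy.

\subsection{The homeomorphism $\Psi$ induces $\phi$}
If $n(S)\leq4$, then $S$ and $S'$ are homeomorphic by Theorem \ref{thm1}. We may thus regard $\phi$ as an automorphism, and Lemma \ref{small} applies.

Let $n(S)\geq5$ and let $\Psi$ be as in Proposition \ref{glue}. The automorphism $\theta=\Psi^{-1}\circ\phi$ of $A(S)$ fixes every arc of any triangulation containing $C$. Suppose that $\theta$ fixes every arc of a triangulation $\tau$, and that $\tau'$ differs from $\tau$ by a flip. Since $\tau'$ is the only other triangulation containing $\tau\cap\tau'$, we have $\theta(\tau')=\tau'$. As $\theta$ fixes every arc of $\tau\cap\tau'$, it also fixes the one remaining arc of $\tau'$. By Proposition \ref{facts}(3) and (4), $\theta$ fixes every arc of $S$. Hence $\Psi$ induces $\phi$.

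In particular $\Mod(S)\to\Aut A(S)$ is surjective, this being trivial when $A(S)$ is empty.

\subsection{Uniqueness of $\Psi$}
Assume that $\dim A(S)\geq2$, so that $n(S)\geq5$ by Lemma \ref{small}. Let $h$ be a homeomorphism of $S$ acting trivially on $A(S)$. By Proposition \ref{facts}(1) we may assume, after an isotopy, that $h$ maps each arc of the cut system $C$ to itself. Then $h$ lifts to a homeomorphism $\tilde h$ of $P$, which preserves the isotopy class of every diagonal by Proposition \ref{facts}(2). Thus $e_{\tilde h(v)}=e_v$ for every vertex $v$, and so $\tilde h$ fixes all the vertices.

It follows that $h$ maps every edge of the graph $C\cup\partial S$ to itself, preserving its direction. On this graph $h$ is therefore isotopic to the identity relative to the marked points. Such an isotopy lifts to $\partial P$ and extends over $P$ by coning, so we may assume that $\tilde h$ is the identity on $\partial P$. By Alexander's trick \cite[Lemma 2.1]{FM}, a homeomorphism of a disk which is the identity on the boundary is isotopic to the identity relative to the boundary. This isotopy descends to $S$, so $h$ is trivial in $\Mod(S)$. The proof of Theorem \ref{thm2} is complete. \qed

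\begin{remark}
The argument also applies to automorphisms of the arc complex of a closed punctured surface ($b=p=0$) with $n(S)\geq5$. Proposition \ref{facts} holds there too. Polygonalisations are then non-empty, so Lemma \ref{recognise} is needed only for non-empty simplices, whose pieces are ciliated. The rest is unchanged. This recovers the isomorphism $\Mod(S)\cong\Aut A(S)$ of Irmak--McCarthy \cite{IM} with the same exceptions, since the closed punctured surfaces with $n(S)\leq4$ are the spheres with at most three punctures and the once-punctured torus.
\end{remark}

\end{document}
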